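\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title[K\"ahler reduction past singularities]{K\"ahler reduction and the K\"ahler-Ricci flow past its singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $V$-soliton equation of La Nave and Tian on the whole punctured unit disc bundle of the canonical bundle of an arbitrary compact K\"ahler manifold. The solution is a smooth K\"ahler metric. Its reductions form the K\"ahler-Ricci flow of any prescribed initial metric, continued past all singular times for as long as the evolving class is big. The reduction at level $\tau$ is the ample locus of the class at time $\tau$, which is the largest possible. Along the way we show that twisted K\"ahler-Ricci flows in big classes are smooth on the ample loci, and that the volume form of the untwisted flow tends to zero at a point when that point leaves the ample locus.
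\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of a single circle invariant K\"ahler metric, satisfying a static equation, whose K\"ahler reductions trace out the K\"ahler-Ricci flow of a given compact manifold before, at and after its singular times.

The idea goes back to La Nave and Tian \cite{LT}. They showed that the reductions of a solution of their $V$-soliton equation evolve by the K\"ahler-Ricci flow, and that a smooth flow on a compact time interval lifts to such a solution. They proposed to study singularities of the flow in this way, and raised the existence problem for the equation. Preliminary estimates on compact total spaces are in \cite{LT} and \cite{Li}. Arezzo, Della Vedova and La Nave \cite{ADL} found static equations for several flows, including this one \cite[Theorems 3.9 and 3.10]{ADL}. They also realized every path of cohomologous K\"ahler metrics by reduction \cite[Theorem 4.1]{ADL}.

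These correspondences stop before the first singular time. Indeed, the standing assumption of \cite{ADL} is that all reductions coincide with one fixed manifold. On the other hand, \cite[Example 2.2]{ADL} shows that a non-proper moment map can change the topology of the reductions without having any critical point. We remove the assumption, and show that this mechanism accounts for all the singular times of the flow.

Let $(M,\sigma)$ be a compact connected K\"ahler manifold, let $P$ be the punctured closed unit disc bundle in $K_M$, and let $V$ generate the rotation of the fibres. Put $\alpha_t=[\sigma]-2\pi t\,c_1(M)$ and $T=\sup\{t:\alpha_t\text{ is big}\}$. We prove that:
\begin{itemize}
\item for every $\kappa>-\min_M\scal(\sigma)$ there is a smooth invariant K\"ahler metric $\omega$ on all of $P$, with moment map $\mu:P\to[0,T)$, such that
\begin{equation}\label{eq:soliton}
\Ric(\omega)+dd^c\left(\log|V|^2+\kappa\mu\right)=0.
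\end{equation}
Its reduction at every level $\tau\in[0,T)$ is the ample locus $\Amp(\alpha_\tau)$, and the reduced metrics solve the K\"ahler-Ricci flow starting at $\sigma$. This is our main result, Theorem \ref{thm:main};
\item neither the range of $\kappa$ nor the reductions can be enlarged, by Propositions \ref{prop:legendre} and \ref{prop:optimal};
\item the K\"ahler-Ricci flow twisted by any smooth closed real $(1,1)$-form has a solution with minimal singularities which is smooth in space and time on the ample loci, as long as its class is big (Theorem \ref{thm:flow});
\item if a point leaves the ample locus at a finite time, then the volume form of the untwisted flow tends to zero at that very point (Theorem \ref{thm:vanishing}). This is what makes $\omega$ smooth and non-degenerate everywhere.
\end{itemize}

Song and Tian \cite{ST} continued the flow through the steps of the minimal model program on projective varieties. Weak flows in big classes were constructed by T\^o \cite{To} and Dang \cite{Da}, with potentials continuous on the ample locus. The elliptic counterpart of Theorem \ref{thm:flow}, a question from \cite{BEGZ}, was recently settled by Guyett and McGowan \cite{GM}; their result is not used here. At the first singular time, Collins and Tosatti \cite{CT} identified the singular set with the null locus, and Jian and Song \cite{JS1,JS2} proved a Type I bound on the scalar curvature, hence a polynomial \emph{lower} bound on the volume form. Theorem \ref{thm:vanishing} goes in the opposite direction and holds at every singular time.

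Our approach is to replace $\log\det$ by a concave function defined on all Hermitian matrices, so that the flow exists for all time regardless of cohomology. We then bound the quantity which, after Legendre transform, is the metric of the total space in the horizontal directions. This one bound contains both a Laplacian estimate and a Harnack inequality. The minimal model program enters only once, in Proposition \ref{prop:curve}, where we use the theorem of Hacon and Xie \cite{HX}. When $[\sigma]$ is the class of an ample $\mathbf R$-divisor, \cite{BCHM} suffices. We do not study the metric completions of the reductions, nor total spaces on which $V$ has zeros.

\section{The circle action on the canonical bundle}\label{sec:action}

Throughout, $n=\dim M$ and $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$. We set $\Ric(\omega)=-dd^c\log\det(\omega_{j\bar k})$ and $\scal(\omega)=\tr_\omega\Ric(\omega)$. These conventions differ from those of \cite{ADL} by constant factors. A dot denotes the derivative in $t$.

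\subsection{Ample loci}
The ample locus $\Amp(\alpha)$ of a real $(1,1)$-class is the set of points at which some K\"ahler current in $\alpha$ has zero Lelong number. It is Zariski open, and non-empty exactly when $\alpha$ is big. In that case $\alpha$ contains a K\"ahler current which is smooth on $\Amp(\alpha)$ \cite[Theorem 3.17]{Bo}.

Given a smooth closed real $(1,1)$-form $\chi$, put
$$\theta_t=\sigma+t\chi,\qquad \alpha_t=[\theta_t],\qquad T(x)=\sup\{t\ge0: x\in\Amp(\alpha_t)\}\in(0,\infty],$$
and $T=\sup_M T(x)$. The K\"ahler-Ricci flow corresponds to $\chi=-\Ric(\sigma)$.

\begin{lem}\label{lem:amp}
For $t\geq 0$ one has $x\in\Amp(\alpha_t)$ if and only if $t<T(x)$, and
$$\cM=\{(x,t):0\le t<T(x)\}$$
is open in $M\times[0,\infty)$. If some $\theta_{t_1}$-psh function is finite at $x$, then $t_1\le T(x)$.
\end{lem}
\begin{proof}
If $U$ is $\theta_{t_1}$-psh and $0\le t<t_1$, then
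\begin{equation}\label{eq:convex}
\theta_t+dd^c\left(\tfrac t{t_1}U\right)\ge\left(1-\tfrac t{t_1}\right)\sigma.
\end{equation}
This gives the last assertion, and shows that the $t\geq0$ with $x\in\Amp(\alpha_t)$ form an interval. The rest follows because a K\"ahler current which is smooth near $x$ remains so after adding a small multiple of $\chi$.
\end{proof}

\subsection{The total space is a punctured disc bundle}
In the rest of this section $\chi=-\Ric(\sigma)$. Let $\pi:K_M\to M$ be the projection, and define
$$s(\zeta\,dz^1\wedge\dots\wedge dz^n)=\frac{|\zeta|^2}{\det(\sigma_{j\bar k})},\qquad r=\log s,\qquad P=\{0<s\le1\}.$$
Then $dd^cr=-\pi^*\chi$, $d^cr(V)=1$ and $JV=-2\partial_r$. Invariant functions on $P$ are functions of $(x,r)\in M\times(-\infty,0]$.

We call an invariant function $\phi\in C^\infty(P)$ \emph{admissible} if $\omega=\pi^*\sigma+dd^c\phi$ is positive on $P$, and $\phi=\partial_r\phi=0$ on the boundary $\{s=1\}$. By Cartan's formula,
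$$i_V\omega=d\mu\quad\text{with}\quad\mu=-\partial_r\phi,\qquad |V|^2=\omega(V,JV)=2\partial_r^2\phi.$$
The reduced manifold at level $\tau$ is the open set $M_\tau=\pi(\mu^{-1}(\tau))\subset M$. It carries the K\"ahler form $\omega_\tau$ whose pull-back to $\mu^{-1}(\tau)$ is the restriction of $\omega$. The boundary condition gives $(M_0,\omega_0)=(M,\sigma)$.

The static equation we solve is
\begin{equation}\label{eq:static}
\omega^{n+1}=\frac{n+1}2\,|V|^2e^{\kappa\mu}\;\pi^*\sigma^n\wedge ds\wedge d^c\log s .
\end{equation}
The volume form on the right is a constant multiple of the Euclidean one in the coordinates $(z,\zeta)$. Hence \eqref{eq:static} implies the $V$-soliton equation \eqref{eq:soliton}.

\subsection{K\"ahler reduction}
The following is the Legendre transform of \cite[Proposition 2.5 and Theorem 4.1]{ADL}, written so as to allow the reduced manifold and the class to vary.

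\begin{prop}\label{prop:legendre}
The relations $r=\dot\psi(x,\mu)$ and $\phi=\psi(x,\mu)-\mu r$ give a bijection between admissible functions $\phi$ and pairs $(\cU,\psi)$ such that:
\begin{enumerate}
\item $\cU=\{0\le t<T'(x)\}$ is open in $M\times[0,\infty)$, with $0<T'\le\infty$;
\item $\psi\in C^\infty(\cU)$, $\psi=\dot\psi=0$ at $t=0$, $\ddot\psi<0$ and $\theta_t+dd^c\psi_t>0$;
\item for every $x\in M$ one has $\dot\psi(x,t)\to-\infty$ as $t\nearrow T'(x)$.
\end{enumerate}
The reductions are $M_\tau=\{T'>\tau\}$ and $\omega_\tau=\theta_\tau+dd^c\psi_\tau$. Moreover, $\phi$ solves \eqref{eq:static} if and only if $\varphi=\psi+\kappa t^2/2$ solves
\begin{equation}\label{eq:flow}
\dot\varphi=\log\frac{(\theta_t+dd^c\varphi_t)^n}{\sigma^n},\qquad\varphi_0=0 .
\end{equation}
In that case $\partial_\tau\omega_\tau=-\Ric(\omega_\tau)$, and $2/|V|^2$ descends to $\scal(\omega_\tau)+\kappa$. In particular $\kappa>-\min_M\scal(\sigma)$.
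\end{prop}
\begin{proof}
If $\phi$ is admissible, then $\partial_r\mu<0$. So $(x,r)\mapsto(x,\mu)$ is a diffeomorphism of $M\times(-\infty,0]$ onto a set $\cU$ as in (1). The function $\psi=\phi+\mu r$ on $\cU$ satisfies $\dot\psi=r$ and $\ddot\psi=-2/|V|^2$. Conversely, given $(\cU,\psi)$, the map $(x,t)\mapsto(x,\dot\psi)$ is a diffeomorphism of $\cU$ onto $M\times(-\infty,0]$. It defines $\mu$ and $\phi$, and $\mu=-\partial_r\phi$.

In either case $\bar\partial\phi=\bar\partial_M\psi-\mu\,\bar\partial r$ and $\partial r-\partial_M\dot\psi=\ddot\psi\,\partial\mu$, where the subscript $M$ indicates differentiation at fixed $t$. Therefore
$$\pi^*\sigma+dd^c\phi=\Big(\pi^*(\theta_t+dd^c\psi_t)-\ddot\psi\;d\mu\wedge d^c\mu\Big)\Big|_{t=\mu}.$$
Since $\partial\mu$ does not vanish along the fibres, this identity proves the equivalence of the positivity conditions, and it gives the formula for $\omega_\tau$. It also gives
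$$\omega^{n+1}=\frac{n+1}2|V|^2\,\pi^*\omega_t^n\big|_{t=\mu}\wedge dr\wedge d^cr .$$
As $ds=e^{r}dr$, equation \eqref{eq:static} becomes $\omega_t^n=e^{\dot\psi+\kappa t}\sigma^n$, which is \eqref{eq:flow}. Applying $dd^c$ to \eqref{eq:flow} gives the K\"ahler-Ricci flow. Differentiating it in $t$ then gives $-\ddot\psi=\scal(\omega_t)+\kappa$.
\end{proof}

\begin{prop}\label{prop:optimal}
For every admissible $\phi$, whether or not it solves \eqref{eq:static}, and every $\tau\geq0$, one has $M_\tau\subset\Amp(\alpha_\tau)$.
\end{prop}
\begin{proof}
Extend $\phi$ by zero to $\{s>1\}$. The extension is $C^{1,1}$, hence $\pi^*\sigma$-psh on the complement of the zero section. Let $x\in M_\tau$ and choose $t_1$ with $\tau<t_1<T'(x)$. By Kiselman's minimum principle \cite{Ki}, applied in local trivializations, the function $\inf_{r\in\mathbf R}(\phi+t_1r)$ on $M$ is $\theta_{t_1}$-psh. At $x$ it has the finite value $\psi(x,t_1)$. Lemma \ref{lem:amp} gives $\tau<t_1\le T(x)$.
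\end{proof}

\section{Geometric flows in big classes}\label{sec:flows}

In this section $\chi$ is an arbitrary smooth closed real $(1,1)$-form. Equation \eqref{eq:flow} is then the twisted flow $\partial_t\omega_t=-\Ric(\omega_t)+\Ric(\sigma)+\chi$. We solve it on $\cM$.

\subsection{A penalized flow}
For $0<\eps\le1$ and any Hermitian matrix $A$, let
\begin{equation}\label{eq:F}
F_\eps(A)=\min_{B>0}\left\{\tr(BA)-\log\det B-n+\tfrac\eps2|B|^2\right\},\qquad |B|^2=\tr B^2 .
\end{equation}
This is a Moreau-Yosida regularization of the classical expression of $\log\det$ as a minimum of affine functions. The function $F_\eps$ is concave, unitarily invariant, and increasing in $A$ and in $\eps$. For $A>0$ it satisfies
\begin{equation}\label{eq:Flog}
\log\det A\le F_\eps(A)\le\log\det A+\tfrac\eps2|A^{-1}|^2 .
\end{equation}

From now on $B$ denotes the minimizer, which is determined by $A=B^{-1}-\eps B$. It depends smoothly on $A$, and $dF_\eps=B$. If $A$ is diagonal with entries $\lambda_i$, then $B$ is diagonal with entries $b_i=1/p_i$, where
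$$p_i=\lambda_i+\eps b_i=\tfrac12\left(\lambda_i+\sqrt{\lambda_i^2+4\eps}\right)\le\max(\lambda_i,0)+1.$$
It follows that
\begin{equation}\label{eq:Fvalue}
\tr(BA)=n-\eps|B|^2,\qquad F_\eps(A)=\sum_i\log p_i-\tfrac\eps2|B|^2,\qquad A\ge-\eps|B|\,I .
\end{equation}
Differentiating $A=B^{-1}-\eps B$ shows that the complex bilinear extension of the second derivative is $F_\eps''(X,Y^*)=-\langle X,Y\rangle$, where
$$\langle X,Y\rangle=\sum_{i,j}\frac{X_{i\bar j}\overline{Y_{i\bar j}}}{p_ip_j+\eps},\qquad\|X\|^2=\langle X,X\rangle .$$
The reason for choosing \eqref{eq:F} is the identity $b_i(p_ip_j+\eps)=\lambda_j+\eps b_j+\eps b_i$. Together with the Cauchy-Schwarz inequality it gives, for every unit vector $\xi$ and every complex matrix $X$,
\begin{equation}\label{eq:CS}
\sum_ib_i|X_{i\bar\xi}|^2\le\left(A_{\xi\bar\xi}+2\eps|B|\right)\|X\|^2,\qquad X_{i\bar\xi}=\sum_jX_{i\bar j}\bar\xi^j .
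\end{equation}

We identify real $(1,1)$-forms with Hermitian matrices through unitary frames for $\sigma$, and consider
\begin{equation}\label{eq:pen}
\dot\varphi^\eps=F_\eps(g),\qquad g=\theta_t+dd^c\varphi^\eps,\qquad\varphi^\eps_0=0 .
\end{equation}
This equation is parabolic with no positivity condition on $g$. It has a smooth solution on a maximal interval $[0,T_\eps)$. Write $w=\dot\varphi^\eps$ and $\Box=\partial_t-\tr(B\,dd^c\,\cdot\,)$. Since $\dot g=\chi+dd^cw$,
\begin{equation}\label{eq:w}
\Box w=\tr(B\chi),\qquad\Box\dot w=-\|\dot g\|^2 .
\end{equation}
At $t=0$, the function $w$ is a constant $w_0\in[0,n\eps/2]$, and $\dot w$ tends uniformly to $\tr_\sigma\chi$ as $\eps\to0$.

Fix $\kappa>\max_M\tr_\sigma\chi$. By the maximum principle there is $c_0>0$ such that, for all small $\eps$,
\begin{equation}\label{eq:rho}
\rho:=\kappa-\dot w\ge c_0,\qquad v^\eps:=w_0+\kappa t-w=\int_0^t\rho\,dt'\ge0 .
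\end{equation}
We only consider such $\eps$. Fix also $T_1<\infty$. Unless otherwise indicated, constants depend only on $\sigma,\chi,\kappa,T_1$, and not on $\eps$.

\subsection{The main estimate}
For the unpenalized flow, and without the gradient term, the next estimate is well known. It follows from the Aubin-Yau inequality and the barrier $\varphi-t\dot\varphi$ of \cite{TZ}; see for instance \cite[Section 3]{JS2}. The use of concavity in time is familiar from \cite{GLZ,Da}.

\begin{prop}\label{prop:estimate}
For $t<\min(T_\eps,T_1)$ one has
$$g+\frac{i\partial w\wedge\bar\partial w}{\rho}\le Ce^{Cv^\eps}\sigma .$$
\end{prop}
\begin{proof}
Put $E=1+\tr B+\eps|B|^2$. We first construct a barrier. Choose $t_*>0$ with $\sigma-t_*\chi\ge\sigma/2$, and let
\begin{align*}
u&=C_0t+\int_0^t(t'+t_*)\rho\,dt'\\
&=C_0t+\kappa\left(\tfrac12t^2+t_*t\right)+t_*w_0+\varphi^\eps-(t+t_*)w .
\end{align*}
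By \eqref{eq:Fvalue} we have $\Box\varphi^\eps=w-n+\eps|B|^2+\tr(B\theta_t)$. With \eqref{eq:w} this gives
$$\Box u=C_0+\kappa(t+t_*)-n+\eps|B|^2+\tr\big(B(\sigma-t_*\chi)\big).$$
Hence, for a suitable $C_0>0$,
\begin{equation}\label{eq:barrier}
\Box u\ge\tfrac12E,\qquad t_*v^\eps\le u\le C(1+v^\eps).
\end{equation}

For unit vectors $\xi\in T^{1,0}M$, let $Q=g_{\xi\bar\xi}+|w_\xi|^2/\rho$. Define
$$G(Q)=\int_0^{\max(Q,0)}\frac{dy}{(\sqrt y+3)^2}.$$
The function $G(Q)-\log Q$ is bounded for $Q\ge1$. For $Q>0$ we have
\begin{equation}\label{eq:G}
QG'\le1,\qquad-\frac{G''}{G'}=\frac1{Q+3\sqrt Q}.
\end{equation}
Let $N\ge1$ be a constant to be chosen. Consider a maximum point $(x,\xi,t)$ of $H=G(Q)-Nu$ over a compact time interval starting at $0$. By \eqref{eq:barrier} it suffices to bound $Q$ at this point. Suppose then that $Q\ge C_1$ there, with $C_1$ large. Since $Q=1$ at time zero, we have $t>0$ and $H>0$.

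From $H>0$ and \eqref{eq:barrier} we get $-w\le v^\eps+C\le C\log Q$. The vector $\xi$ maximizes $Q$ over $(x,t)$, so $p_i\le Q+1$ for all $i$. Then \eqref{eq:Fvalue} gives $\eps|B|^2\le C\log Q$. So we can fix $C_1$, independently of $N$, in such a way that
\begin{equation}\label{eq:side}
\eps|B|\le\sqrt Q .
\end{equation}

Take holomorphic normal coordinates for $\sigma$ at $x$ in which $g(x,t)$ is diagonal, and extend $\xi$ with constant coefficients. Put
$$y=w_\xi,\qquad q=g_{\xi\bar\xi}+\frac{|y|^2}\rho,\qquad a=\frac y\rho,$$
and regard $Q=q/|\xi|_\sigma^2$ as a local function. All the following identities are at the maximum point. By \eqref{eq:Fvalue} and \eqref{eq:side} we have $|a|^2\rho=Q-g_{\xi\bar\xi}\le2Q$, so $|a|^2\le CQ$.

We differentiate \eqref{eq:pen} by $\partial_\xi\partial_{\bar\xi}$. The second derivatives of $\sigma$ contribute $O(\sum b_i|\lambda_i|)$, which is $O(E)$ because $b_i\lambda_i=1-\eps b_i^2$. Thus
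$$w_{\xi\bar\xi}=\sum_ib_i\,\partial_\xi\partial_{\bar\xi}g_{i\bar i}-\|\partial_\xi g\|^2+O(E).$$
Since $g$ is closed, $\partial_\xi\partial_{\bar\xi}g_{i\bar i}=\partial_i\partial_{\bar i}g_{\xi\bar\xi}$, and we obtain the first identity below. The second follows by applying $\partial_t\partial_\xi$ to \eqref{eq:pen}, and the third is \eqref{eq:w}:
\begin{gather*}
\Box g_{\xi\bar\xi}=-\|\partial_\xi g\|^2+O(E),\\
\Box y=-\langle\partial_\xi g,\dot g\rangle+O(E),\qquad\Box\rho=\|\dot g\|^2 .
\end{gather*}
Direct differentiation gives
$$\Box\frac{|y|^2}\rho=2\operatorname{Re}(\bar a\,\Box y)-|a|^2\Box\rho-\frac1\rho\sum_ib_i\left(|y_i-a\rho_i|^2+|y_{\bar i}-a\rho_{\bar i}|^2\right).$$
Set $X=\partial_\xi g+a\dot g$ and $Y_i=y_i-a\rho_i$. The quadratic terms add up to a square, and we find
\begin{equation}\label{eq:boxq}
\Box q\le-\|X\|^2-\frac1\rho\sum_ib_i|Y_i|^2+CQE .
\end{equation}

Next, closedness of $g$ and the relation $\partial_i\bar y=w_{i\bar\xi}=\dot g_{i\bar\xi}-\chi_{i\bar\xi}$ give
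$$\partial_iq=X_{i\bar\xi}+\bar aY_i-a\chi_{i\bar\xi}.$$
We estimate the first term by \eqref{eq:CS}, and apply the Cauchy-Schwarz inequality to the sum of the three:
\begin{multline*}
\sum_ib_i|\partial_iq|^2\le\left(g_{\xi\bar\xi}+2\eps|B|+|a|^2\rho+1\right)\\
\times\Big(\|X\|^2+\frac1\rho\sum_ib_i|Y_i|^2+C|a|^2E\Big).
\end{multline*}
The first factor equals $Q+2\eps|B|+1$, which is at most $Q+3\sqrt Q$ by \eqref{eq:side}. Moreover $\partial_iQ=\partial_iq$ and $\Box Q=\Box q+O(QE)$. Hence \eqref{eq:boxq} yields
$$\Box Q\le-\frac{\sum_ib_i|\partial_iQ|^2}{Q+3\sqrt Q}+CQE .$$
By \eqref{eq:G}, the gradient terms cancel in $\Box G(Q)=G'\Box Q-G''\sum b_i|\partial_iQ|^2$. So $\Box G(Q)\le C_2E$, with $C_2$ independent of $N$. For $N>2C_2$, \eqref{eq:barrier} gives $\Box H<0$, which is impossible at the maximum point.
\end{proof}

\begin{cor}\label{cor:regular}
The solution of \eqref{eq:pen} exists for all time. For $t\le T_1$ it satisfies
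\begin{equation}\label{eq:elliptic}
C^{-1}e^{-Cv^\eps}I\le B\le Ce^{Cv^\eps}I,\qquad|dv^\eps|_\sigma^2\le Ce^{Cv^\eps}\,\dot v^\eps ,
\end{equation}
where $d$ is the differential on $M$. On any parabolic cylinder in $M\times[0,T_1]$ on which $v^\eps\le L$, all derivatives of $\varphi^\eps$ satisfy interior bounds independent of $\eps$.
\end{cor}
\begin{proof}
We first work on $[0,\min(T_\eps,T_1))$. Proposition \ref{prop:estimate} gives $p_i\le Ce^{Cv^\eps}$, and \eqref{eq:Fvalue} gives $\sum\log p_i\ge w\ge-v^\eps-C$. These prove the bounds on $B$. The gradient bound follows from Proposition \ref{prop:estimate}, because $g\ge-\eps|B|\sigma$, $dv^\eps=-dw$ and $\dot v^\eps=\rho$.

Where $v^\eps\le L$, the potential $\varphi^\eps$ is bounded, since $v^\eps$ increases in $t$. There the minimum in \eqref{eq:F} can also be restricted to a fixed compact set of positive matrices. So $\varphi^\eps$ solves a uniformly parabolic concave Bellman equation with uniformly smooth coefficients, and the Evans-Krylov theorem \cite{Kr,Wa} gives an interior $C^{2,\alpha}$ bound. By the inverse function theorem applied to $B\mapsto B^{-1}-\eps B$, the derivatives of $F_\eps$ are uniformly bounded at the matrices which occur. Schauder theory then gives the higher order bounds.

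Finally, fix $\eps$. By \eqref{eq:Fvalue} and the bound on $p_i$ we have $\eps|B|^2\le C(1+v^\eps)$. Hence $\Box v^\eps=\kappa-\tr(B\chi)\le C_\eps(1+v^\eps)$, and $v^\eps$ is bounded on $[0,\min(T_\eps,T_1))$. So are all derivatives of $\varphi^\eps$. As $T_1$ is arbitrary, $T_\eps=\infty$.
\end{proof}

\subsection{The twisted K\"ahler-Ricci flow}

\begin{thm}\label{thm:flow}
As $\eps\searrow0$, the functions $\varphi^\eps$ decrease on $\cM$ to a smooth solution $\varphi$ of \eqref{eq:flow}, with $\omega_t=\theta_t+dd^c\varphi_t>0$. The convergence is smooth on compact subsets of $\cM\cap\{t>0\}$. Moreover:
\begin{enumerate}
\item for $0<t<T$, the function $\varphi_t$ extends to a $\theta_t$-psh function on $M$ with minimal singularities. More precisely, $\varphi_t\ge U-nt$ for every $\theta_t$-psh function $U\le0$;
\item $\ddot\varphi\le\max_M\tr_\sigma\chi$;
\item with $v=\kappa t-\dot\varphi$, on $\cM\cap\{t\le T_1\}$ one has
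$$C^{-1}e^{-Cv}\sigma\le\omega_t\le\omega_t+\frac{i\partial\dot\varphi\wedge\bar\partial\dot\varphi}{\kappa-\ddot\varphi}\le Ce^{Cv}\sigma .$$
\end{enumerate}
\end{thm}
\begin{proof}
Monotonicity in $\eps$ follows from the comparison principle. Let $t_1>0$ and let $U\le0$ be $\theta_{t_1}$-psh. We claim that
\begin{equation}\label{eq:lower}
\varphi^\eps_{t_1}\ge U-nt_1 .
\end{equation}
For $\delta>0$, consider on $M\times[0,t_1]$ the upper semicontinuous function
$$\Psi=\frac t{t_1}U+n\int_0^t\log\Big(1-\frac{t'}{t_1}\Big)dt'-\varphi^\eps-\delta t,$$
with $\Psi=0$ at $t=0$. Suppose it has a positive maximum, at $(x,t)$. Then $U(x)$ is finite and $t>0$. Also $t<t_1$, since $\partial_t\Psi(x,t')\to-\infty$ as $t'\to t_1$. Up to a constant, $\varphi^\eps_t$ touches $\frac t{t_1}U$ from above at $x$. So $g\ge(1-t/t_1)\sigma$ at $(x,t)$, by \eqref{eq:convex}. Then \eqref{eq:Flog} gives $w\ge n\log(1-t/t_1)$, whence $\partial_t\Psi\le-\delta$, a contradiction. Letting $\delta\to0$ proves \eqref{eq:lower}.

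Now let $(x_0,t_0)\in\cM$. Choose $t_0<t_1<T(x_0)$ and $U$ as above which is bounded near $x_0$. By \eqref{eq:rho}, the function $\varphi^\eps-\kappa t^2/2-w_0t$ is non-positive and concave in $t$, with derivative $-v^\eps$. So near $(x_0,t_0)$,
$$v^\eps(x,t)\le\frac{-U(x)+nt_1+\kappa t_1^2/2+w_0t_1}{t_1-t},$$
which is bounded independently of $\eps$. Corollary \ref{cor:regular} gives the smooth convergence. By \eqref{eq:elliptic}, the forms $g=B^{-1}-\eps B$ converge to positive forms $\omega_t$, and \eqref{eq:Flog} shows that $\varphi$ solves \eqref{eq:flow}.

For small $t$, let $\hat\varphi$ be the classical solution of \eqref{eq:flow} on $M$. By \eqref{eq:Flog} and comparison, $\hat\varphi\le\varphi^\eps\le\hat\varphi+C\eps t$. Thus $\varphi=\hat\varphi$ for small $t$, and $\varphi$ is smooth up to $t=0$.

The function $\varphi_t$ is $\theta_t$-psh and bounded above on a Zariski open set, so it extends to $M$. Then (1) follows from \eqref{eq:lower}. Statement (2) follows from \eqref{eq:rho}, because $\varphi$ does not depend on the choice of $\kappa>\max_M\tr_\sigma\chi$. Statement (3) is the limit of Proposition \ref{prop:estimate} and \eqref{eq:elliptic}.
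\end{proof}

\section{The structure of the total space and the existence theorem}\label{sec:total}

To apply Proposition \ref{prop:legendre} we need to know that $v(x,t)\to\infty$ as $t\nearrow T(x)$, for \emph{every} $x$. Otherwise part of the fibre of $P$ over $x$ would not be covered by the level sets. We shall see that a failure at $x_0$ forces all curves through $x_0$ to have large area, whereas the minimal model program provides one of small area.

\subsection{Points at which the volume form does not vanish}
In this subsection $\chi$ is still arbitrary. Distances are Euclidean distances in a coordinate ball around $x_0$.

\begin{prop}\label{prop:ball}
Suppose that $t_0=T(x_0)<\infty$ and that $v(x_0,t)$ increases to a finite limit $v_0$ as $t\nearrow t_0$. Then there is $c>0$ with the following property. For every $R\ge1$ and all sufficiently small $\delta>0$,
$$\omega_{t_0-\delta}\ge c\,\sigma\qquad\text{on }\{|x-x_0|\le R\sqrt\delta\}\cap\Amp(\alpha_{t_0-\delta}).$$
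\end{prop}
\begin{proof}
By Theorem \ref{thm:flow}(3), it is enough to show that $v(\cdot,t_0-\delta)\le v_0+1$ on this set. We work with the functions $v^\eps$, which are defined everywhere. Constants may now depend on $v_0$, but not on $R$ or $\delta$. On $\{v^\eps\le v_0+2,\ t\le t_0\}$, \eqref{eq:w} and \eqref{eq:elliptic} give
$$C^{-1}I\le B\le CI,\qquad\Box v^\eps\ge-C_3,\qquad|dv^\eps|^2\le C\dot v^\eps .$$
As in Li and Yau \cite{LY}, we integrate the last inequality along segments. For $\bar v=\min(v^\eps,v_0+2)$ and $t<t'\le t_0$ we obtain
\begin{equation}\label{eq:harnack}
\bar v(x',t')\ge\bar v(x,t)-C\frac{|x-x'|^2}{t'-t}.
\end{equation}

Fix $R$, and let $\eta>0$ be a number to be chosen in terms of $R$. Pick $t_1<t_0$ with $v(x_0,t_1)>v_0-\eta$. We know that $v^\eps\to v$ uniformly near $(x_0,t_1)$, and that $v^\eps$ increases in $t$. So there is a neighborhood $O$ of $x_0$ such that, for all small $\eps$,
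\begin{equation}\label{eq:lsc}
v^\eps\ge v_0-\eta\qquad\text{on }O\times[t_1,t_0].
\end{equation}
Take $\delta$ so small that $t_0-\delta>t_1$, $C_3\delta\le\eta$ and $\{|x-x_0|\le3R\sqrt\delta\}\subset O$.

Suppose that $v(x_1,t_0-\delta)>v_0+1$ for some $x_1\in\Amp(\alpha_{t_0-\delta})$ with $|x_1-x_0|\le R\sqrt\delta$. The same inequality then holds for $v^\eps$ when $\eps$ is small. Introduce coordinates $(z,l)$ by
$$x=x_1+\sqrt\delta\,z,\qquad t=t_0-\tfrac34\delta+\delta l,\qquad|z|\le2R,\quad0\le l\le\tfrac12 .$$
By \eqref{eq:harnack} there is $c_1\in(0,1)$ such that $v^\eps\ge v_0+\frac12$ for $|z|\le c_1$ and $0\le l\le\frac12$.

We spread this positivity with a Hopf barrier. Let
$$h=\tfrac12\left(e^{-N\ell}-e^{-4NR^2}\right),\qquad\ell=|z|^2+4R^2(1-2l).$$
Then $h\le\frac12$, and $h\le0$ when $l=0$ or $|z|=2R$. Choose $N$ large in terms of $R$. At points where $v^\eps\le v_0+2$ and $|z|\ge c_1$ we then have
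$$\delta\,\Box h\le\tfrac12e^{-N\ell}\left(8NR^2+CN-C^{-1}N^2c_1^2\right)<0 .$$
The function $\Psi=v^\eps-v_0+\eta+C_3\delta l-h$ is non-negative for $|z|\le c_1$. By \eqref{eq:lsc} it is also non-negative for $l=0$ and for $|z|=2R$. At a negative minimum we would have $v^\eps<v_0+\frac12$, hence $\Box\Psi>0$, which is impossible. So $\Psi\ge0$.

At $(x_0,t_0-\delta/4)$ we have $|z|\le R$ and $l=\frac12$. Therefore
$$v^\eps(x_0,t_0-\delta/4)\ge v_0-2\eta+h_0,\qquad h_0=\tfrac12\left(e^{-NR^2}-e^{-4NR^2}\right).$$
The number $h_0>0$ does not depend on $\eta$, $\delta$ or $\eps$. Choosing $\eta=h_0/4$ and letting $\eps\to0$ gives $v(x_0,t_0-\delta/4)>v_0$, a contradiction.
\end{proof}

\subsection{Curves of small area}
From now on $\chi=-\Ric(\sigma)$. Fix $t_1>0$. We apply \cite[Theorem 1.5]{HX} to the generalized pair on $M$ with zero boundary and nef part $\sigma/(2\pi t_1)$. It says that the minimal model program with scaling of $\sigma$ can be run, and ends with a minimal model or a Mori fibre space. For the class of an ample $\mathbf R$-divisor this is \cite[Corollary 1.4.2]{BCHM}.

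Explicitly, we obtain divisorial contractions and flips
$$M=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_m$$
of normal compact K\"ahler spaces, and numbers $0<\tau_0\le\dots\le\tau_m\le t_1$. The transforms $\alpha_t^j\in H^{1,1}_{\rm BC}(X_j)$ of $\alpha_t$ have the following standard properties.
\begin{itemize}
\item[(a)] The class $\alpha^j_{\tau_j}$ is nef. On a common resolution $f:W\to M$, $f_j:W\to X_j$ one has $f^*\alpha_t=f_j^*\alpha_t^j+[D_t]$, where $D_t$ is an $f_j$-exceptional real divisor. By the negativity lemma, $D_{\tau_j}\ge0$.
\item[(b)] If $j<m$, or if $j=m$ and $\tau_m<t_1$, there is a projective contraction $k_j:X_j\to Y_j$ such that every contracted curve $\Gamma$ satisfies $\alpha_t^j\cdot\Gamma=d_\Gamma(\tau_j-t)$, with $d_\Gamma>0$. For $j<m$, the map $X_j\dashrightarrow X_{j+1}$ is an isomorphism outside the positive dimensional fibres of $k_j$. For $j=m$, all fibres of $k_m$ have positive dimension.
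\end{itemize}

\begin{prop}\label{prop:curve}
Suppose that $t_0=T(x_0)<\infty$. Then there are a Zariski open set $M'\ni x_0$, an irreducible closed curve $\Gamma'\subset M'$ through $x_0$, and $d>0$, such that
$$\int_{\Gamma'\cap\Amp(\alpha_t)}\omega_t\le d\,(t_0-t)\qquad\text{for }0<t<t_0 .$$
\end{prop}
\begin{proof}
Run the program with $t_1>t_0$. Let $j<m$ be the first index for which the image of $x_0$ lies on a positive dimensional fibre of $k_j$, and let $j=m$ if there is none. Then $M\dashrightarrow X_j$ is an isomorphism on a Zariski open set $M'\ni x_0$, which we identify with its image. We can take $W$ to be K\"ahler, with $f$ and $f_j$ isomorphisms over $M'$. The divisors $D_t$ do not meet $M'$.

We first show that $\tau_j\le t_0$. Let $\omega_W$ be a K\"ahler form on $W$, and choose $C$ such that $C[\sigma]-f_*[\omega_W]$ is a K\"ahler class. For $\eta>0$, the class $f_j^*\alpha^j_{\tau_j}+\eta[\omega_W]$ contains a K\"ahler form. Add the current of integration along $D_{\tau_j}\ge0$ and push forward to $M$. It follows that
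$$\alpha_{\tau_j}+C\eta[\sigma]=(1+C\eta)\,\alpha_{\tau_j/(1+C\eta)}$$
contains a K\"ahler current which is smooth near $x_0$. Letting $\eta\to0$ gives $\tau_j\le T(x_0)=t_0$.

In particular $\tau_j<t_1$, so (b) applies, and $x_0$ lies on a positive dimensional fibre of $k_j$. This fibre is connected and projective, so it contains an irreducible curve $\Gamma$ through $x_0$. Put $\Gamma'=\Gamma\cap M'$.

Let $0<t<t_0$, and regard $\omega_t$ as a positive current in $\alpha_t$. Let $\gamma$ be a smooth form with local potentials representing $\alpha_t^j$. By (a) we can write $f^*\omega_t-[D_t]=f_j^*\gamma+dd^c\beta$. The function $\beta$ descends to a $\gamma$-psh function outside an analytic subset of $X_j$ of codimension at least two. Since $X_j$ is normal, it extends to a $\gamma$-psh function on $X_j$. The positive current $\gamma+dd^c\beta$ equals $\omega_t$ on $M'$, so it is smooth near $x_0$. It therefore restricts to a positive measure on the normalization of $\Gamma$, of total mass
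$$\alpha_t^j\cdot\Gamma=d_\Gamma(\tau_j-t)\le d_\Gamma(t_0-t).$$
This measure agrees with $\omega_t$ over $\Gamma'\cap\Amp(\alpha_t)$, which proves the claim.
\end{proof}

\begin{thm}\label{thm:vanishing}
Let $\omega_t$ be the K\"ahler-Ricci flow of Theorem \ref{thm:flow}. At every point $x_0\in M$ with $T(x_0)<\infty$,
$$\lim_{t\nearrow T(x_0)}\frac{\omega_t^n}{\sigma^n}(x_0)=0;\qquad\text{equivalently,}\qquad\int_0^{T(x_0)}\scal(\omega_t)(x_0)\,dt=+\infty .$$
\end{thm}
\begin{proof}
Since $\omega_t^n=e^{\kappa t-v}\sigma^n$ and $\dot v=\scal(\omega_t)+\kappa>0$, both statements say that $v(x_0,t)\to\infty$. Suppose this fails. Let $t_0=T(x_0)$, and let $\Gamma'$ be given by Proposition \ref{prop:curve}.

The curve $\Gamma'$ is irreducible and contains the point $x_0\in\Amp(\alpha_{t_0-\delta})$. So it meets the complement of $\Amp(\alpha_{t_0-\delta})$ in a discrete set. By Lelong's inequality, the part of $\Gamma'$ in $\{|x-x_0|\le R\sqrt\delta\}$ has Euclidean area at least $\pi R^2\delta$. For small $\delta$, Propositions \ref{prop:ball} and \ref{prop:curve} now give
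$$c'R^2\delta\le\int_{\Gamma'\cap\Amp(\alpha_{t_0-\delta})}\omega_{t_0-\delta}\le d\,\delta,$$
with $c'>0$ independent of $R$. This is false for large $R$.
\end{proof}

\subsection{Existence of the $V$-soliton}

\begin{thm}\label{thm:main}
Let $(M,\sigma)$ be a compact connected K\"ahler manifold and let $\kappa\in\mathbf R$. Equation \eqref{eq:static} has an admissible solution on $P=\{0<s\le1\}\subset K_M$ if and only if $\kappa>-\min_M\scal(\sigma)$. In that case there is a largest admissible solution $\phi$. The smooth K\"ahler metric $\omega=\pi^*\sigma+dd^c\phi$ satisfies \eqref{eq:soliton}, and:
\begin{enumerate}
\item $\mu(P)=[0,T)$, where $T=\sup\{t:\alpha_t\text{ is big}\}$;
\item $M_\tau=\Amp(\alpha_\tau)$ for every $\tau\in[0,T)$;
\item the reduced metrics are smooth on $\cM$ and satisfy
$$\frac{\partial\omega_\tau}{\partial\tau}=-\Ric(\omega_\tau),\qquad\omega_0=\sigma;$$
\item each $\omega_\tau$ extends to a positive current on $M$ with minimal singularities in $\alpha_\tau$.
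\end{enumerate}
\end{thm}
\begin{proof}
The condition on $\kappa$ is necessary by Proposition \ref{prop:legendre}. Assume that it holds, that is, $\kappa>\max_M\tr_\sigma\chi$. Let $\varphi$ be given by Theorem \ref{thm:flow}, and put $\psi=\varphi-\kappa t^2/2$ on $\cM$. Then $\psi=\dot\psi=0$ at $t=0$, and $\ddot\psi\le\max_M\tr_\sigma\chi-\kappa<0$.

The last inequality shows that $\dot\psi(x,t)\to-\infty$ as $t\nearrow T(x)$ when $T(x)=\infty$. When $T(x)<\infty$, the same is true by Theorem \ref{thm:vanishing}. So $(\cM,\psi)$ satisfies conditions (1)--(3) of Proposition \ref{prop:legendre}, and defines an admissible solution $\phi$ of \eqref{eq:static}. The four listed properties follow from that proposition, Lemma \ref{lem:amp} and Theorem \ref{thm:flow}.

It remains to show that $\phi$ is the largest solution. Let $\phi'$ be another one, corresponding to $(\cU,\psi')$ with $\cU=\{0\le t<T'(x)\}$. Extend $\psi'$ to $M\times[0,\infty)$ by the formula $\psi'=\inf_{r\le0}(\phi'+tr)$. The extension is upper semicontinuous and concave in $t$. It equals $-\infty$ for $t>T'(x)$, and its slope tends to $-\infty$ as $t\nearrow T'(x)$. Put $\varphi'=\psi'+\kappa t^2/2$.

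For $\delta>0$, a positive maximum of $\varphi'-\varphi^\eps-\delta t$ on $M\times[0,T_1]$ must then lie in $\cU\cap\{t>0\}$. At such a point $g\ge\theta_t+dd^c\varphi'_t>0$. So $\dot\varphi^\eps\ge\dot\varphi'$ there, by \eqref{eq:Flog}, which is a contradiction. Hence $\varphi'\le\varphi^\eps$. Since $\cU\subset\cM$ by Proposition \ref{prop:optimal}, we get $\psi'\le\psi$ on $\cU$. Finally,
$$\phi'=\sup_{0\le t<T'(x)}(\psi'-tr)\le\sup_{0\le t<T(x)}(\psi-tr)=\phi .$$
\end{proof}

\begin{ex}
Let $b:M\to X$ be the blow-up of a point on a manifold of dimension $n\ge2$ with ample canonical bundle. Let $D$ be the exceptional divisor, and write $[\sigma]=b^*\beta-a[D]$. Then $T=\infty$. The reduction $M_\tau$ is $M$ for $\tau<a/(2\pi(n-1))$, and it is $M\setminus D$ from that level on. The moment map has no critical points. The divisor disappears because, over $D$, the level sets run into the removed zero section.
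\end{ex}

\begin{rem}
Suppose that $\alpha_\tau^j$ is K\"ahler and $D_\tau\ge0$, in the notation of (a). Then property (4) says that the current induced by $\omega_\tau$ on the model $X_j$ has bounded potentials. Thus the reductions live naturally on the spaces produced by the minimal model program, as in \cite{ST}. The flipped loci, however, do not belong to $M_\tau$.
\end{rem}

\begin{rem}
Theorem \ref{thm:flow} and Proposition \ref{prop:ball} hold for every $\chi$ and use no birational geometry. The choice $\chi=-\Ric(\sigma)$ is needed for Proposition \ref{prop:curve}. We do not know whether Theorem \ref{thm:vanishing} holds for arbitrary twisted flows.
\end{rem}

\end{document}
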